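\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\jz}{\langle z\rangle}

\begin{document}

\title[Nonlinear Bloch waves beyond caustics]{Weakly Nonlinear Bloch Waves beyond Caustics: Asymptotic Expansion and Instability at a Fold}
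\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semiclassical cubic Schr\"odinger equation with a lattice potential and an external potential, in the weakly nonlinear regime. The two-scale WKB expansion is continued to any order through a fold caustic. In dimension $d\ge2$ it is unstable as soon as the fold has appeared, for any amplitude and for both signs of the coupling. The cause is a transverse instability of the Painlev\'e~II layer which lines the caustic.
\end{abstract}
\maketitle

\section{Introduction and scaling}

This paper deals with the limit $\e\to0$, after a caustic has formed, of the initial value problem
\begin{equation}\label{nls}
\left\{
\begin{aligned}
i\e\partial_t\psi^\e&=-\frac{\e^2}{2}\Delta\psi^\e+V_\Gamma\Big(\frac x\e\Big)\psi^\e+U(x)\psi^\e+\e\lambda(t)|\psi^\e|^2\psi^\e,\\
\psi^\e\big|_{t=0}&=\psi_I^\e(x),\qquad x\in\R^d .
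\end{aligned}
\right.
\end{equation}
The functions $V_\Gamma$, $U$, $\lambda$ are smooth and real, $V_\Gamma$ is periodic with respect to a lattice $\Gamma$, and the derivatives of $U$ of order at least two are bounded. For $d=3$ this is the Gross--Pitaevskii equation of a condensate in an optical lattice. The data are modulated Bloch waves,
\[
\psi_I^\e(x)=a_I(x)\,\chi\Big(\frac x\e,\nabla\phi_I(x)\Big)e^{i\phi_I(x)/\e}+O(\e),
\]
and errors are measured in the norms
\[
\|f\|_{X^\ell_\e}=\sum_{|\alpha|+|\beta|\le\ell}\|x^\alpha(\e\partial)^\beta f\|_{L^2}.
\]

Carles, Markowich and Sparber \cite{CMS} proved two facts about \eqref{nls}, both valid before the time $\tau$ of the first caustic. First, there are approximate solutions of any order. Second, they are stable: for large $N$, an error $O(\e^N)$ in well-prepared data stays $O(\e^N)$ in $L^2$, and an error in the equation costs only one more power of $\e$. They left the passage through caustics as an open problem. In the linear case that passage is understood by means of Gaussian beams \cite{DGR}, Wigner measures \cite{GMMP} or adiabatic perturbation theory \cite{PST}. The later nonlinear results on interacting pulses \cite{GMS} and on coherent states \cite{CS} do not follow a WKB wave through a caustic.

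We study the fold, which is the generic type of caustic. The scaling of \eqref{nls} is critical there. A linear wave has an Airy profile in a layer of width $\e^{2/3}$ around a fold, where its size is $\e^{-1/6}$ \cite{Lu}. The term $\e|\psi^\e|^2$ is then of order $\e^{2/3}$, like the kinetic energy of the motion across the layer. If lengths are measured in units of $\e^{2/3}$ and times in units of $\e^{1/3}$, the envelope formally solves
\begin{equation}\label{layer}
i\partial_\sigma\mathcal U+\partial_z^2\mathcal U+z\,\mathcal U+\kappa\,\partial_\vartheta^2\mathcal U=g|\mathcal U|^2\mathcal U ,
\end{equation}
where $z$ runs across the caustic and $\vartheta$ along it. The incoming wave varies slowly on these scales. It therefore selects a steady state, that is, a solution of the second Painlev\'e equation
\begin{equation}\label{PII}
Q''+zQ=g|Q|^2Q .
\end{equation}
We write $Q_a$ for the real Ablowitz--Segur solution which decays as $z\to-\infty$ and oscillates with amplitude $2az^{-1/4}$ as $z\to+\infty$.

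This formal picture goes back to Smith \cite{Sm}, Haberman \cite{Ha}, and Peregrine and Smith \cite{PS}; see \cite{HK} for hyperbolic equations. Smith also argued that the steady states are stable in one space dimension. Rigorous results on nonlinear caustics have been obtained in other settings, notably for dissipative hyperbolic equations \cite{JMR} and for Schr\"odinger waves which focus at a point \cite{Ca1,Ca2}. To our knowledge there is none for \eqref{nls} at a fold in dimension $d\ge2$, even when $V_\Gamma=U=0$.

Our main result is that the first of the two facts above survives the fold and the second does not. The hypotheses are made precise in Section~\ref{sec:exp}.

\begin{theorem}\label{main}
Let $d\ge2$. Let $\psi_I^\e$ be a well-prepared Bloch wave with compactly supported amplitude, whose rays first meet a caustic at a fold, at time $\tau$ (Assumptions~\ref{ass:data} and~\ref{ass:fold}). Suppose $\lambda(\tau)\ne0$, and let $T>\tau$ be arbitrary.
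\begin{itemize}
\item[(i)] For every $N\in\N$ there are $t_1\in(\tau,T)$ and a smooth function $v^\e=O(\e^{-1/6})$ on $[0,t_1]\times\R^d$ which satisfies the equation and the initial condition in \eqref{nls} up to $O(\e^N)$ in every $X^\ell_\e$. To leading order, $v^\e$ consists of an incoming and an outgoing Bloch wave, joined by a layer whose profile solves \eqref{PII}.
\item[(ii)] For every $\eta>0$ there is a second function $\tilde v^\e=O(\e^{-1/6})$ which satisfies \eqref{nls} with the same accuracy and equals $v^\e$ for $t\le t_1-C\e^{1/3}|\log\e|$, such that, for some $c>0$ and small $\e$,
\[
\|\tilde v^\e(t_1)-v^\e(t_1)\|_{L^\infty}\ge c\,\e^{-1/6},\qquad
\|\tilde v^\e(t_1)-v^\e(t_1)\|_{L^2}\ge c\,\e^{1/6+\eta}.
\]
\item[(iii)] For all $M,\ell\in\N$ there is $N_0$ with the following property. If $N\ge N_0$ and $\e$ is small enough, there are $\tilde\psi_I^\e\in\mathcal S(\R^d)$ and $t^\e<T$ such that the exact solutions $\psi^\e$, $\tilde\psi^\e$ with data $\psi_I^\e$, $\tilde\psi_I^\e$ exist on $[0,t^\e]$, and
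\[
\|\tilde\psi_I^\e-\psi_I^\e\|_{X^\ell_\e}\le\e^N,\qquad
\|\tilde\psi^\e(t^\e)-\psi^\e(t^\e)\|_{L^2}\ge\e^{N-M}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (ii), no order of accuracy in \eqref{nls} determines the leading term of the wave at the caustic. By (iii), the exact flow satisfies no stability estimate with a polynomial loss in $\e$, on any time interval reaching past $\tau$. The restriction $t<\tau$ in the stability theorem of \cite{CMS} is thus imposed by the equation. This effect is purely nonlinear, since the flow is unitary when $\lambda=0$. It requires no condition on the sign of $\lambda$ or on the size of $a_I$.
\end{remark}

\begin{remark}
In (iii) the deviation is still small. For plane waves in a constant force field we prove more (Theorem~\ref{planar}): a change of the initial datum of size $\exp(-c\e^{-1/3})$, with no source term, is enough to invalidate the leading order asymptotics of the exact solution.
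\end{remark}

The origin of these statements is the following spectral result.

\begin{theorem}\label{spectral}
Let $g\neq0$ and $a>0$. For every small $\mu>0$ there are two numbers
\[
\kappa_\pm(\mu)\sim\pm\frac{\mu}{2\sqrt3\,|g|a^2\sqrt{|\log\mu|}}\qquad(\mu\to0)
\]
such that, for $\kappa=\kappa_\pm(\mu)$, the equation
\begin{equation}\label{eig}
w''+(z-\kappa+i\mu)w=gQ_a^2(2w+\bar w)
\end{equation}
has a nonzero solution $w\in\mathcal S(\R;\C)$. Hence $e^{\mu\sigma}w(z)\cos\vartheta$ solves the linearization of \eqref{layer} at $Q_a$.
\end{theorem}

The mechanism is a feedback loop. The caustic acts as a mirror which shifts the phase by an amount proportional to the intensity. Transverse diffraction turns this shift into a modulation of the outgoing intensity. That modulation changes the phase of the incoming wave, and diffraction turns it into intensity again. Loops of this kind are known in optics, for counterpropagating beams \cite{FP} and for a Kerr slice facing a mirror \cite{Fi}, where they act above a threshold of intensity. At a fold the integral of the intensity along a ray diverges logarithmically, and for this reason there is no threshold. Our passage from a growing mode to nonlinear instability follows the strategy of Grenier \cite{Gr} for boundary layers; see also \cite{RT} for solitary waves.

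Section~\ref{sec:exp} describes the geometry of the fold and the layer. The approximate solution is built in Section~\ref{sec:constr}. Theorem~\ref{spectral} is proved in Section~\ref{sec:spec}, and the proof of Theorem~\ref{main} is completed in Section~\ref{sec:inst}. Section~\ref{sec:disc} treats plane waves and lists what remains open. Two computations are deferred to the appendices.

\section{Asymptotic expansion: emergence of the Painlev\'e layer}\label{sec:exp}

As in \cite{BLP,CMS}, we look for wave functions $\Psi(t,x,x/\e)$, where $\Psi$ is $\Gamma$-periodic in its last variable $y$. With $D=-i\nabla_x$, the equation to be solved is $\cF(\Psi)=0$, where
\begin{gather*}
\cF(\Psi)=\cP\Psi-\e\lambda|\Psi|^2\Psi,\qquad \cP=i\e\partial_t-U-H(\e D),\\
H(k)=\tfrac12(k-i\nabla_y)^2+V_\Gamma(y).
\end{gather*}
Let $E(k)$ be a simple eigenvalue of $H(k)$ for $k$ in an open set, with a smooth eigenfunction $\chi(y,k)$ normalized in $L^2(\R^d/\Gamma)$. The scalar product of this space is $\langle\cdot,\cdot\rangle$, and $E''$ is the Hessian of $E$. The rays are given by
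\[
\dot X_t=\nabla E(k_t),\quad \dot k_t=-\nabla U(X_t),\qquad X_0(x)=x,\quad k_0(x)=\nabla\phi_I(x),
\]
and $J_t=\det\nabla X_t$. We suppose that the momenta of the rays issued from $K=\supp a_I$ stay in the open set above up to time $\tau$. This is no restriction for an isolated band. It also covers $V_\Gamma=0$, $E=|k|^2/2$, by the choice of a fine lattice.

\begin{assumption}\label{ass:data}
We have $a_I\in C_c^\infty(\R^d)$, and $\phi_I$ is smooth and real. In every $X^\ell_\e$, the datum $\psi_I^\e$ is asymptotic to the initial value of a formal solution $e^{i\phi/\e}\sum_{j\ge0}\e^ju_j(t,x,x/\e)$, $0\le t<\tau$. Here $\phi|_{t=0}=\phi_I$, $u_0|_{t=0}=a_I\chi(y,\nabla\phi_I)$, and the $u_j$ are supported on the rays issued from $K$.
\end{assumption}

Such formal solutions are constructed in \cite[Section~3]{CMS}, by a procedure which is local along rays.

\begin{assumption}\label{ass:fold}
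On $[0,\tau]\times K$ the map $\pi(t,x)=(t,X_t(x))$ is injective, and $J$ vanishes at exactly one point $(\tau,x_0)$. At this point:
\begin{itemize}
\item[(a)] the kernel of $\nabla X_t$ is a line, the derivative of $J_t$ along it is not zero, and $\partial_tJ_t\ne0$;
\item[(b)] $E''(k_t)$ has rank at least two.
\end{itemize}
\end{assumption}

\begin{remark}
Take any ray whose first focal point satisfies (a) and (b). The focal time of the nearby rays is then a smooth function with nonzero gradient. So Assumption~\ref{ass:fold} holds whenever $K$ is a small ball around the origin of that ray. For $V_\Gamma=U=0$ and $\phi_I=-x_1^3/6$, it holds for every ball which meets $\{x_1>0\}$.
\end{remark}

\subsection{The phases}
For a phase $\phi(t,x)$, set
\[
p_\phi=\partial_t\phi+U+E(\nabla\phi),\qquad \cT_\phi=\partial_t+\nabla E(\nabla\phi)\cdot\nabla .
\]
Let $P_0=\pi(\tau,x_0)$. The next lemma is Ludwig's description of a fold \cite{Lu}.

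\begin{lemma}\label{lem:fold}
There are smooth real functions $\theta,\rho$ near $P_0$, with $\nabla\rho\ne0$, and a smooth function $u$ near $(\tau,x_0)$, such that $\rho\circ\pi=u^2$, the quotient $J/u$ is smooth and nonzero, and the action along the rays is $\theta\circ\pi+\frac23u^3$. On the caustic $\{\rho=0\}$,
\[
m:=E''(\nabla\theta)(\nabla\rho,\nabla\rho)=2\partial_tu\neq0 .
\]
If $r=\sqrt\rho$ and $\phi_j=\theta+\frac23jr^3$ for $\rho\geq 0$, $j\in\mathbb Z$, then
\begin{equation}\label{phases}
\begin{aligned}
p_\theta&=-\tfrac m2\rho+O(\rho^2),& \cT_\theta\rho&=O(\rho),\\
p_{\phi_j}&=(j^2-1)r^2\big(\tfrac m2+O(r)\big),\qquad& \cT_{\phi_j}\rho&=O(r).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By (a), $\pi$ is a Whitney fold, so it reads $(u,s)\mapsto(\rho,s)=(u^2,s)$ in suitable coordinates. Splitting the action into even and odd parts, we write it as $\theta(u^2,s)+uS_1(u^2,s)$ with smooth $\theta,S_1$; see \cite[Appendix~C.4]{Ho} for both facts. The differential of the action is $k\cdot dX-(E+U)dt$, which vanishes on $\ker d\pi$. Hence $S_1=\rho S_2$ and $k=\nabla\theta+\frac32uS_2\nabla\rho+O(u^3)$. The map $(t,x)\mapsto(t,X_t,k_t)$ is an immersion, so $S_2\nabla\rho\ne0$. Replacing $u$ by $u(\frac32S_2)^{1/3}$ gives the stated form, and $k=\nabla\theta+u\nabla\rho$.

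Differentiating $\rho\circ\pi=u^2$ along a ray yields $2u\partial_tu=\cT_\theta\rho+mu+O(u^2)$. This gives the estimates for $\cT_\theta\rho$ and $\cT_{\phi_j}\rho$. It also gives $m=2\partial_tu$, which is nonzero since $\partial_tJ\ne0$. Finally, by the eikonal equation the function $u\mapsto\partial_t\theta+u\partial_t\rho+U+E(\nabla\theta+u\nabla\rho)$ vanishes at $\pm r$. It equals $u^2-r^2$ times a second divided difference, and we take $u=jr$. The case $j=0$ gives the Taylor expansion of $p_\theta$.
\end{proof}

Near $P_0$ we use coordinates $(\rho,s)$ with $s=(t,s')$, $s'\in\R^{d-1}$. We put
\[
h=\e^{1/3},\qquad z=\frac{\rho}{h^2},\qquad \xi=\frac23z^{3/2},\qquad
g(s)=\frac{2\lambda}{m}\int|\chi(y,\nabla\theta)|^4dy\,\Big|_{\rho=0}.
\]
Thus $e^{i\phi_j/\e}=e^{i\theta/\e}e^{ij\xi}$. To fix ideas we take $m>0$, so that $\phi_-=\phi_{-1}$ is the incoming phase and $\phi_+=\phi_1$ the outgoing one. If $m<0$, one exchanges the roles of the two signs in Section~\ref{sec:constr}, and takes complex conjugates of the solutions of \eqref{layer} in Section~\ref{sec:second}.

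\subsection{Reduction to the band}
One formula will serve both inside and outside the layer. For a scalar amplitude $b$ let
\[
\cE_\phi b=e^{i\phi/\e}\sum_{|\gamma|\le2}\frac1{\gamma!}\,\partial_k^\gamma\chi(y,\nabla\phi)\,(\e D)^\gamma b .
\]
In formulas involving a phase $\phi$, the quantities $H$, $E$, $\chi$ are evaluated at $k=\nabla\phi$.

\begin{lemma}\label{lem:env}
Let $G_\phi=\big(\partial_t+(\nabla\phi-i\nabla_y)\cdot\nabla+\frac12\Delta\phi\big)\chi(y,\nabla\phi)$. Then
\[
e^{-i\phi/\e}\cP\cE_\phi b=\Big(-p_\phi b+i\e\cT_\phi b-\tfrac12E''(\e D,\e D)b\Big)\chi+i\e bG_\phi+\mathrm{Rem}.
\]
The remainder is a finite combination, with coefficients smooth in $(y,\nabla\phi)$, of the following terms, where $\partial=\partial_{t,x}$:
\begin{gather*}
p_\phi(\e D)^\gamma b,\quad \e\cT_\phi(\e D)^\gamma b,\quad \e(\partial^2\phi)(\e D)^\gamma b\qquad(|\gamma|\ge1),\\
(\e D)^\gamma b\quad(|\gamma|\ge3),\qquad \e^2(\partial^3\phi)(\e D)^\gamma b,\quad \e^2(\partial^2\phi)^2(\e D)^\gamma b\quad(|\gamma|\ge0).
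\end{gather*}
If $p_\phi=0$, then $\langle\chi,G_\phi\rangle=\frac12\diverg\nabla E(\nabla\phi)-\langle\chi,\nabla_k\chi\rangle\cdot\nabla U$.
\end{lemma}

The proof is in Appendix~\ref{app:A}.

\subsection{The profile of the layer}
For large $z$, the amplitudes of $z^{-1/4}e^{\pm i\xi}$ in a solution of \eqref{PII} are governed by the averaged system
\begin{equation}\label{avg}
\pm3i\xi\,\partial_\xi A_\pm=g\big(|A_\pm|^2+2|A_\mp|^2\big)A_\pm .
\end{equation}

\begin{lemma}\label{lem:P}
{\rm(a)} There is a family of solutions $Q(z;g,A)$ of \eqref{PII}, smooth in $g\ne0$ and $A\in\C$ and rapidly decreasing as $z\to-\infty$, such that
\begin{equation}\label{Qas}
\begin{gathered}
z^{1/4}Q=A_+e^{i\xi}+A_-e^{-i\xi}+O(\xi^{-1/2})\qquad(z\to+\infty),\\
A_-=A\,\xi^{ig|A|^2},\qquad A_+=Ae^{i\Omega}\xi^{-ig|A|^2}.
\end{gathered}
\end{equation}
Here $\Omega$ is a smooth real function of $g|A|^2$. The estimates hold for all derivatives in $\xi,g,A$, locally uniformly in $(g,A)$. Multiplying $A$ by $e^{i\alpha}$ multiplies $Q$ by $e^{i\alpha}$, and $Q_a:=Q(\cdot\,;g,ae^{-i\Omega/2})$ is real for $a\ge0$.

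{\rm(b)} Let $f$ be rapidly decreasing at $-\infty$, vanish for $z\ge Z\geq 2$, and satisfy $|f^{(l)}|\le C_l\jz^{l/2-3/4}$ for all $l$. Then
\begin{equation}\label{Plin}
w''+zw-g(2|Q|^2w+Q^2\bar w)=f
\end{equation}
has a solution, rapidly decreasing at $-\infty$, with $|w^{(l)}|\le C_l'\jz^{l/2-1/4}$ for $z\le2Z$ and
\[
z^{1/4}w=\dot A_+e^{i\xi}+\dot A_-e^{-i\xi}+O(\xi^{-1/2})\qquad(Z\le z\le2Z),
\]
where $\dot A_\pm$ solves the linearization of \eqref{avg} at $A_\pm$. The constants grow at most like powers of $\log Z$. These estimates may be differentiated in $\xi$ and in parameters on which $g$, $A$, $f$ depend.
\end{lemma}

This follows from the classical connection formula; see Appendix~\ref{app:B}. Since $\xi=\frac23r^3/\e$, the ratio $A_+/A_-$ contains the factor $\e^{2ig|A|^2}$. This is the nonlinear correction to the Maslov phase.

\section{Construction of the approximate solution}\label{sec:constr}

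\subsection{The two zones}
We extend $\rho$ smoothly to a neighborhood of the beam $\pi([0,\tau]\times K)$, so that it is positive on the beam except at $P_0$. Set
\[
\delta=\tfrac1{15},\qquad Z=\e^{-2\delta},\qquad r_1=hZ^{1/2}=\e^{4/15},\qquad R=h\jz^{1/2}.
\]
The \emph{outer zone} is $z\ge Z$, that is $r\ge r_1$; there $R$ is comparable to $r$. The \emph{inner zone} is $|z|\le CZ$, where $C$ may increase a finite number of times.

\smallskip\noindent
\textbf{Notation.} We write $a^\e\lesssim b^\e$ if $a^\e\le C_\nu\e^{-\nu}b^\e$ for every $\nu>0$. In particular, logarithms of $\e$ are ignored.
\smallskip

An \emph{outer term of order $\alpha$} is a function $B(t,x,y)e^{i\phi_j/\e}$, with $j$ odd, such that
\[
|(r\partial_r)^l\partial_{s,y}^\gamma B|\lesssim\e^\alpha r^{-1/2}\quad\text{for all }l,\gamma .
\]
Away from $P_0$ only the incoming phase is allowed, and ordinary derivatives are used. An \emph{inner term of order $\alpha$} is a function $Be^{i\theta/\e}$ such that
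\[
|\partial_z^l\partial_{s,y}^\gamma B|\lesssim\e^\alpha R^{-1/2}\jz^{l/2}\quad\text{for all }l,\gamma,
\]
with an extra factor $\jz^{-n}$, $n$ arbitrary, when $z\le0$. Let $\cA^\alpha$ be the set of finite sums of such terms, each supported in its zone. We use the same symbol for functions defined in one zone only. An outer term cut off to the inner zone is an inner term. Consequently
\begin{equation}\label{prod}
\cA^{\alpha_1}\,\overline{\cA^{\alpha_2}}\,\cA^{\alpha_3}\subset R^{-1}\cA^{\alpha_1+\alpha_2+\alpha_3}.
\end{equation}

We now estimate the terms of Lemma~\ref{lem:env}, using \eqref{phases}. In the outer zone, $\partial^2\phi_j$ and $\cT_{\phi_j}$ cost a factor $r^{-1}$, $\partial^3\phi_j$ costs $r^{-3}$, and $\e\partial_{t,x}$ applied to an amplitude costs $\e r^{-2}$. Moreover $\e r^{-3}\le\e^{3\delta}$. For a scalar amplitude $b$ of order $\alpha$ we get
\begin{align}
\cP\cE_{\phi_\pm}b&\in i\e\big((\cT_{\phi_\pm}b)\chi+bG_{\phi_\pm}\big)e^{i\phi_\pm/\e}+\e R^{-1}\cA^{\alpha+\delta},\label{out1}\\
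\cP\cE_{\phi_j}b&\in-p_{\phi_j}b\chi e^{i\phi_j/\e}+\e R^{-1}\cA^{\alpha}.\label{outj}
\end{align}
In the inner zone $\theta$ is smooth, $\e\partial_{t,x}$ costs $R$, and $\e\cT_\theta$ costs $R^3$. Moreover $\e\le R^3\le C\e^{1+\delta}/R$. Hence
\begin{equation}\label{in}
\cP\cE_\theta b\in\tfrac m2h^2\big((\partial_z^2+z)b\big)\chi e^{i\theta/\e}+\e R^{-1}\cA^{\alpha+\delta}.
\end{equation}
In both zones, $\cE_\phi b-b\chi e^{i\phi/\e}\in\cA^{\alpha+\delta}$.

We call \emph{resonant} the components along $\chi$ of the inner terms and of the outer terms with $j=\pm1$. The other components are removed algebraically.

\begin{lemma}\label{lem:nonres}
If $f\in\e R^{-1}\cA^\alpha$ has no resonant component, there is $\Phi\in\cA^{\alpha+\delta}$ such that $\cP\Phi-f\in\e R^{-1}\cA^{\alpha+\delta}$.
\end{lemma}

\begin{proof}
For a term $f$ with phase $\phi$ which is orthogonal to $\chi$, take $\Phi=(E-H-p_\phi)^{-1}f$. It has the size of $f$, and $\cP\Phi-f$ is smaller by a factor $\e r^{-2}$ in the outer zone and by a factor $R$ in the inner zone. For $f=b\chi e^{i\phi_j/\e}$ with $|j|\ge3$, take $\Phi=-\cE_{\phi_j}(b/p_{\phi_j})$. By \eqref{phases}, $\Phi\in\e r^{-3}\cA^\alpha$ near $P_0$, and \eqref{outj} applies.
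\end{proof}

The zones are glued with a cutoff $\Xi=\Xi_0(z/Z')$, where $Z\le Z'\le CZ$, $\Xi_0=1$ on $(-\infty,1]$ and $\Xi_0=0$ on $[2,\infty)$. Cutting off at $z\sim-Z$ produces only errors $O(\e^\infty)$, and we do it without mention.

\begin{lemma}\label{lem:glue}
Suppose that $\Phi\in\cA^{\alpha+\delta}$ and $\cP\Phi\in\e R^{-1}\cA^\alpha$ for $Z'\le z\le2Z'$. Then there is $\Phi'\in\cA^{\alpha+\delta}$ such that $[\cP,\Xi]\Phi+\cP\Phi'\in\e R^{-1}\cA^{\alpha+\delta}$.
\end{lemma}

\begin{proof}
Regard $\Phi$ as an inner term. On inner terms $\cP=E-H+O(R)$, and $\e R^{-2}\le\e^\delta$. So the part of $\Phi$ orthogonal to $\chi$ lies in $R\cA^{\alpha+\delta}$. Next,
\[
[\cP,\Xi]\Phi\in i\e(\partial_\rho\Xi)\big(\cT_\theta\rho+\nabla\rho\cdot\nabla_k(H-E)\big)\Phi+\e R^{-1}\cA^{\alpha+\delta}.
\]
Here $\partial_\rho\Xi=O(R^{-2})$, $\cT_\theta\rho=O(R^2)$, and $(\nabla_k(H-E))\chi\perp\chi$. Modulo $\e R^{-1}\cA^{\alpha+\delta}$, the commutator is therefore a term $f\in\e R^{-2}\cA^{\alpha+\delta}$ orthogonal to $\chi$. Take $\Phi'=(H-E)^{-1}f$, which gains the missing factor $R$.
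\end{proof}

\subsection{The transport equations}
We start from
\[
\Psi^{\rm out}=\sum_\pm\cE_{\phi_\pm}\big(r^{-1/2}a_\pm\big),\qquad
\Psi^{\rm in}=\cE_\theta\Big(h^{-1/2}Q\big(z;g(s),A^\e(s)\big)\Big).
\]
By \eqref{in} and \eqref{PII}, the resonant component of $\cF(\Psi^{\rm in})$ is in $\e R^{-1}\cA^\delta$, provided that $A^\e$ is bounded with derivatives $\lesssim1$. By \eqref{out1}, the same holds for $\Psi^{\rm out}$ if
\begin{equation}\label{trans}
\cT_{\phi_\pm}a_\pm=e_\pm a_\pm-\frac ir\big(\lambda_{\pm\pm}|a_\pm|^2+2\lambda_{+-}|a_\mp|^2\big)a_\pm ,
\end{equation}
where $\lambda_{ij}=\lambda\int|\chi(y,\nabla\phi_i)|^2|\chi(y,\nabla\phi_j)|^2dy$. By Lemma~\ref{lem:env} and Liouville's formula, $e_\pm$ are the values on the two sheets of
\[
\langle\chi,\nabla_k\chi\rangle\cdot\nabla U-\tfrac12\partial_t\log|J/u| ,
\]
which is smooth along the rays, also across the caustic. We prescribe $r^{-1/2}a_-=a_I$ at $t=0$, and
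\begin{equation}\label{match}
a_\pm=A_\pm\qquad\text{at }r=r_1,
\end{equation}
where $A_\pm$ is given by \eqref{Qas} with $A=A^\e(s)$.

This system is triangular. The functions $|a_\pm|^2$ solve linear equations with smooth coefficients, and $|a_+|=|a_-|$ at $r=r_1$. So they are determined first, and they are bounded with all their derivatives in $(r,s)$. Then \eqref{trans} is a linear equation for $a_-$, condition \eqref{match} gives $A^\e$ and the boundary value of $a_+$, and \eqref{trans} gives $a_+$. The singular coefficient is purely imaginary, and $\int dt/r=O(|\log\e|)$ along a ray because $\partial_tu\ne0$. To estimate derivatives we use $r$ and the origin of the ray as coordinates; this does not change the class of vector fields tangent to $\{r=0\}$. We find that $a_\pm$ and $A^\e$ are bounded, and that all their derivatives by $r\partial_r$, $\partial_s$ are $\lesssim1$.

For $r_1\le r\le Cr_1$ we have $r\cT_{\phi_\pm}=\pm\frac m2r\partial_r+O(r)(r\partial_r,\partial_s)$, $\lambda_{ij}=\frac m2g+O(r)$, and $r\partial_r=3\xi\partial_\xi$. So $a_\pm$ solves \eqref{avg} there, up to an error $\lesssim r_1$. By \eqref{match} and Gronwall's lemma, $a_\pm-A_\pm$ and its derivatives by $r\partial_r$, $\partial_s$ are $\lesssim r_1$. With \eqref{Qas}, this shows that $\Psi^{\rm in}-\Psi^{\rm out}\in\cA^\delta$ where the zones overlap.

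We form $\Xi\Psi^{\rm in}+(1-\Xi)\Psi^{\rm out}$ and add the corrections given by Lemmas~\ref{lem:nonres} and~\ref{lem:glue}. By \eqref{prod}, neither the gluing nor these corrections change the cubic term modulo $\e R^{-1}\cA^\delta$. We obtain
\begin{equation}\label{Psi0}
\Psi_0\in\cA^0,\qquad|\Psi_0|\le Ch^{-1/2},\qquad\cF(\Psi_0)\in\e R^{-1}\cA^\delta .
\end{equation}

\subsection{Higher order terms}
Let $\cF'$ be the linearization of $\cF$ at $\Psi_0$.

\begin{lemma}\label{lem:step}
For $f\in\e R^{-1}\cA^\alpha$ there is $\Phi\in\cA^\alpha$ such that $\cF'\Phi-f\in\e R^{-1}\cA^{\alpha+\delta}$. If $f$ vanishes for $t\le\tau/8$, so does $\Phi$.
\end{lemma}

\begin{proof}
We first move the part of the outer terms lying in $z\le 2Z$ to the inner term, and then treat inner and outer terms separately. So we may assume that the inner part of $f$ vanishes for $z\ge Z'$ and the outer part for $z\le2Z'$, with $Z\le Z'\le CZ$.

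In the inner zone we take $\cE_\theta(h^{-1/2}w)$. By \eqref{in}, the resonant component cancels if $w$ solves \eqref{Plin} with the source $\frac2mh^{-3/2}e^{-i\theta/\e}\langle\chi,f\rangle$, which is $\lesssim\e^\alpha\jz^{-3/4}$. Let $w$ be the solution of Lemma~\ref{lem:P}(b) plus $\partial_AQ\cdot B$, where $\partial_A$ is the real differential and $B=B(s)\in\C$ is to be chosen. Let $\dot A_\pm$ be the corresponding solution of the linearization of \eqref{avg}, continued down to $r=r_1$. Since $|A_+|=|A_-|$ for every $A$, the quantity
\begin{equation}\label{jump}
\re(\overline{A_+}\dot A_+)-\re(\overline{A_-}\dot A_-)
\end{equation}
does not depend on $B$.

In the outer zone we take $\sum_\pm\cE_{\phi_\pm}(r^{-1/2}\dot a_\pm)$. The resonant components cancel if $\dot a_\pm$ solves the linearization of \eqref{trans} with given sources $f_\pm$, where $|f_\pm|\lesssim\e^\alpha/r$. We prescribe $\dot a_-=0$ at $t=0$, and $\dot a_\pm=\dot A_\pm$ at $r=r_1$. The system is again triangular. Indeed, $n_\pm=\re(\overline{a_\pm}\dot a_\pm)$ satisfies
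\[
\cT_{\phi_\pm}n_\pm=2(\re e_\pm)n_\pm+\re(\overline{a_\pm}f_\pm),
\]
and $n_+-n_-$ at $r=r_1$ is the known quantity \eqref{jump}. Once $n_\pm$ is known, $\dot a_\pm$ solves a scalar equation whose singular coefficient is imaginary. We find in turn $\dot a_-$, then $B$, since $\partial_AA_-$ has an inverse of norm $\lesssim1$, and then $\dot a_+$. All of them are $\lesssim\e^\alpha$, with their derivatives by $r\partial_r$, $\partial_s$.

The sources $f_\pm$ vanish for $Z\le z\le2Z'$, so $|\dot a_\pm-\dot A_\pm|\lesssim\e^\alpha r_1$ there, as before. The inner and outer functions thus agree modulo $\cA^{\alpha+\delta}$ for $Z'\le z\le2Z'$. We conclude with Lemmas~\ref{lem:nonres} and~\ref{lem:glue}.
\end{proof}

\begin{proposition}\label{prop:approx}
For every $N$ there are $T_N\in(\tau,T)$ and $\Psi\in\Psi_0+\cA^\delta$, defined for $0\le t\le T_N$, such that $v^\e(t,x)=\Psi(t,x,x/\e)$ satisfies \eqref{nls} up to $O(\e^N)$ in every $X^\ell_\e$.
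\end{proposition}

\begin{proof}
For $t\le\tau/2$, $\Psi_0$ differs by $O(\e)$ from the formal solution of Assumption~\ref{ass:data}. Using a cutoff in time, we modify it so that it equals a long partial sum of that series for $t\le\tau/4$. This preserves \eqref{Psi0}. Apart from a term $O(\e^N)$, which we leave untouched, the residual now vanishes for $t\le\tau/8$.

Suppose that $\Psi\in\Psi_0+\cA^\delta$ has a residual in $\e R^{-1}\cA^\alpha$, with $\alpha\ge\delta$. For $\Phi\in\cA^\alpha$, \eqref{prod} gives
\[
\cF(\Psi+\Phi)-\cF(\Psi)-\cF'\Phi\in\e R^{-1}\cA^{\alpha+\delta}.
\]
So Lemma~\ref{lem:step} improves $\alpha$ to $\alpha+\delta$ without changing the initial value. We stop when $\alpha\geq N$. After the substitution $y=x/\e$, the operators $\e\partial_{t,x}$ cost nothing, which gives the estimates in $X^\ell_\e$.

It remains to check the supports. The number of steps and the largest harmonic $|j|$ depend only on $N$. They fix a neighborhood of $P_0$ in which the divisions of Lemma~\ref{lem:nonres} are allowed. Each operation either preserves supports, or follows rays up to time $T_N$, or moves along a segment $s=\mathrm{const}$ of the inner zone. The rays from $K$ meet the inner zone before time $T_N$ in a set which shrinks to $P_0$ as $T_N\downarrow\tau$ and $\e\to0$. By induction, every term is supported in such a shrinking set, except the terms with the incoming phase, which may also live on the rays from $K$. Outside a neighborhood of $P_0$ these rays do not cross, by Assumption~\ref{ass:fold}. It therefore suffices to take $T_N$ close to $\tau$.
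\end{proof}

This proves Theorem~\ref{main}(i), for any $t_1\in(\tau,T_N]$.

\section{Transverse instability of the layer}\label{sec:spec}

\subsection{Proof of Theorem~\ref{spectral}}
We regard \eqref{eig} as a real system of order four. We shall compare the plane of solutions which decay at $-\infty$ with the plane of those which decay at $+\infty$. In this proof
\[
r=\sqrt z,\qquad\gamma=2ga^2,\qquad\kappa=\beta\mu,\qquad L=|\log\mu|,
\]
where $\beta$ is real and small.

\smallskip\noindent
\emph{Step 1: averaging.}
By \eqref{Qas}, $z^{1/4}Q_a=2a\cos\Theta+O(r^{-3/2})$, where $\Theta=\xi-ga^2\log\xi+\Omega/2$. For $z\ge1$ let $\mathsf w=z^{1/4}w$, and define $b=(b_+,b_-)\in\C^2\simeq\R^4$ by
\[
\mathsf w=b_+e^{i\Theta}+b_-e^{-i\Theta},\qquad\partial_\xi\mathsf w=ib_+e^{i\Theta}-ib_-e^{-i\Theta}.
\]
We have
\begin{equation}\label{liouville}
w''+zw=z^{3/4}\big(\partial_\xi^2\mathsf w+\mathsf w+\tfrac5{36}\xi^{-2}\mathsf w\big),
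\end{equation}
so \eqref{eig} becomes
\begin{equation}\label{bsys}
\pm\partial_rb_\pm=-e^{\mp i\Theta}\Big((\mu+i\kappa)\mathsf w+\frac{2i\gamma}r\cos^2\Theta\,(2\mathsf w+\bar{\mathsf w})\Big)+\frac{3i\gamma}{2r}b_\pm+O(r^{-2})b .
\end{equation}
The mean over $\Theta$ of $4e^{\mp i\Theta}\cos^2\Theta\,(2\mathsf w+\bar{\mathsf w})$ is $3b_\pm+2\re(b_\pm+2b_\mp)$. Since $\partial_r\Theta\sim2r^2$, the oscillating part of the matrix in \eqref{bsys} has a primitive $\mathsf K=O(r^{-2})$. For $r\geq r_0$, with $r_0$ large and fixed, we replace $b$ by $(I+\mathsf K)^{-1}b$. Uniformly in small $\mu\geq 0$ and $\beta$, we get
\begin{equation}\label{bavg}
\partial_rb=\big(\mu\mathsf M_\beta+r^{-1}\sN+O(r^{-2})\big)b,
\end{equation}
where
\[
(\mathsf M_\beta b)_\pm=\mp(1+i\beta)b_\pm,\qquad(\sN b)_\pm=\mp i\gamma\re(b_\pm+2b_\mp).
\]
Introduce real coordinates by $b_++b_-=n+ip$ and $b_+-b_-=j+iq$. Then
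\[
\sN(n,j,p,q)=(0,0,\gamma j,-3\gamma n).
\]
In particular $\sN^2=0$, and $r^{\sN}=I+\sN\log r$ has determinant one.

\smallskip\noindent
\emph{Step 2: the model system.}
In the variable $x=\mu r$, and without its error term, \eqref{bavg} reads
\begin{equation}\label{model}
\partial_xb=(\mathsf M_\beta+x^{-1}\sN)b .
\end{equation}
The matrix $\mathsf M_\beta$ is hyperbolic. By the usual contraction argument, the solutions bounded at $+\infty$ decay exponentially, and form a plane which depends smoothly on $\beta$. Near $x=0$, the function $x^{-\sN}b$ solves a system with coefficients $O(\log^2x)$. So it has a limit $\hat b=(n_0,j_0,p_0,q_0)$, reached at the rate $O(x\log^2x)$, and $\hat b$ is smooth in $\beta$. Writing $b_\pm=n_\pm+ip_\pm$, system \eqref{model} is
\begin{align*}
n_+'&=-n_++\beta p_+,& p_+'&=-p_+-\beta n_+-\gamma x^{-1}(n_++2n_-),\\
n_-'&=n_--\beta p_-,& p_-'&=p_-+\beta n_-+\gamma x^{-1}(n_-+2n_+).
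\end{align*}
For $\beta=0$, a bounded solution has $n_-=0$. If also $j_0=0$, then $n_+=p_-=0$ and $p_+=q_0e^{-x}$. Hence, for small $\beta$, there are unique bounded solutions $b^1,b^2$ with $(j_0,q_0)=(1,0)$ and $(0,1)$ respectively.

We expand $b^2$ in powers of $\beta$. At order zero, $p_+=e^{-x}$ and the other components vanish. At order one, $n_-=0$, so $j_0=0$ forces $n_+=xe^{-x}$. Then $p_-'=p_-+2\gamma e^{-x}$, which gives $p_-=-\gamma e^{-x}$. At order two, $n_-'=n_-+\gamma e^{-x}$, which gives $n_-=-\frac\gamma2e^{-x}$. Since $j_0=0$, we have $n_0=2n_-(0)$. Therefore
\begin{equation}\label{gain}
n_0(b^2)=-\gamma\beta^2+O(\beta^3).
\end{equation}

\smallskip\noindent
\emph{Step 3: the two planes at $r_*=\mu^{-1/2}$.}
In the variable $x$ the error in \eqref{bavg} is $O(\mu x^{-2})$. Its integral over $x\ge\mu r_*$ is $O(\mu^{1/2})$. On $[\mu^{1/2},1]$ the propagator of \eqref{model} is $O(L^2)$. Thus \eqref{eig} has two solutions, continuous in $\beta$ and exponentially decaying in $r$, whose values at $r_*$ are
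\begin{equation}\label{right}
(\mu r_*)^{\sN}\hat b^i+O(\mu^{1/3}),\qquad i=1,2.
\end{equation}

On a half-line $z\le-z_0$ with $z_0$ large, \eqref{eig} is coercive. Its decaying solutions decay rapidly, are parametrized by $w(-z_0)\in\C$, and depend smoothly on $(\mu,\kappa)$. For $\mu=\kappa=0$ they are spanned by $iQ_a/a$ and $\partial_aQ_a$. By \eqref{Qas}, these have $b_\pm=i$ and $b_\pm=1\pm ia\partial_a\Theta$, up to $O(r^{-3/2})$. As $a\partial_a\Theta=-3\gamma\log r-c_0$ for a real constant $c_0$, this means
\[
b=r^{\sN}e_i+O(r^{-3/2}),\qquad e_1=(0,0,2,0),\quad e_2=(2,0,0,-2c_0).
\]
For $\mu=0$, the propagator of \eqref{bsys} on $[r_0,r_*]$ is $O(L^2)$, as one sees by conjugating \eqref{bavg} with $r^{\sN}$. The terms in $\mu,\kappa$ have integral $O(\mu^{1/2})$ over this interval. So there are two solutions decaying at $-\infty$, continuous in $\beta$, whose values at $r_*$ are
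\begin{equation}\label{left}
r_*^{\sN}e_i+O(\mu^{1/3}),\qquad i=1,2.
\end{equation}

\smallskip\noindent
\emph{Step 4: conclusion.}
The determinant of the four vectors \eqref{left}, \eqref{right} equals $\det(e_1,e_2,\mu^{\sN}\hat b^1,\mu^{\sN}\hat b^2)+o(1)$, uniformly in small $\beta$. The span of $e_1,e_2$ is the common kernel of the forms $j$ and $q+c_0n$. On $\mu^{\sN}\hat b$ these forms take the values $j_0$ and $q_0+(3\gamma L+c_0)n_0$. By \eqref{gain}, the determinant is a nonzero constant times
\[
1-(3\gamma L+c_0)\big(\gamma\beta^2+O(\beta^3)\big)+o(1).
\]
For $\beta=\pm c\,(3\gamma^2L)^{-1/2}$ this tends to $1-c^2$ as $\mu\to0$. The determinant is real and continuous in $\beta$, so it vanishes at two points $\beta\sim\pm(3\gamma^2L)^{-1/2}$. There the two planes have a nonzero solution in common, and this solution belongs to $\mathcal S(\R)$. \qed

\subsection{The fastest mode}
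Fix $\kappa=\kappa_\pm(\mu)$ as in Theorem~\ref{spectral}, and let $\T=\R/2\pi\mathbb Z$. Let $S(\sigma)$ be the real-linear group on $L^2(\R\times\T)$ defined by
\begin{equation}\label{layerlin}
i\partial_\sigma W+(\partial_z^2+z+\kappa\partial_\vartheta^2)W=gQ_a^2(2W+\overline W).
\end{equation}
Its growth bound $\omega=\lim_{\sigma\to\infty}\sigma^{-1}\log\|S(\sigma)\|$ satisfies $\omega\ge\mu>0$. Set
\[
\|W\|_{\Sigma^n}=\sum_{i+j+l\le n}\|\jz^{i/2}\partial_z^j\partial_\vartheta^lW\|_{L^2}.
\]

\begin{proposition}\label{prop:group}
\begin{itemize}
\item[(a)] $S(1)$ is a compact perturbation of a unitary operator.
\item[(b)] $\|S(\sigma)\|_{\Sigma^n\to\Sigma^n}\le C_{n,\nu}e^{(\omega+\nu)\sigma}$ for all $n$, $\nu>0$ and $\sigma\ge0$.
\item[(c)] There is a nonzero solution $W_{\rm lin}$ of \eqref{layerlin} with $\|W_{\rm lin}(\sigma)\|_{\Sigma^n}\le C_ne^{\omega\sigma}$ for all $n$ and all $\sigma\in\R$. It lies in the spectral subspace of $S(1)$ associated with the eigenvalues of modulus $e^\omega$.
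\item[(d)] For small $\zeta\in\R$, equation \eqref{layer} has a solution $Q_a+W_\zeta$ on $\sigma\le0$, with $W_\zeta=\zeta W_{\rm lin}+O(\zeta^2)$. The function $W_\zeta$ and its derivatives in $\zeta$ are $O(e^{\omega\sigma})$ in every $\Sigma^n$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\mathcal H_0=-\partial_z^2-z+2gQ_a^2$ and $\mathcal H=\mathcal H_0-\kappa\partial_\vartheta^2$. The maps $T_\pm:f\mapsto Q_ae^{\pm i\sigma\mathcal H_0}f$ are compact from $L^2(\R)$ to $L^2([0,1]\times\R)$. For the free group in place of $e^{\pm i\sigma\mathcal H_0}$, this follows from the local gain of half a derivative \cite{CoSa}, the Aubin--Lions lemma, and the decay of $Q_a$. The group of $-\partial_z^2-z$ differs from the free group by a translation and a phase factor \cite{AH}. The term $2gQ_a^2$ is then included by Duhamel's formula.

On the Fourier mode $e^{il\vartheta}$, the operator
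\[
\mathcal K(\sigma)=\int_0^\sigma e^{i\sigma'\mathcal H}Q_a^2e^{i\sigma'\mathcal H}d\sigma',\qquad0\le\sigma\le1,
\]
equals $T_-^*\,\mathbf 1_{[0,\sigma]}e^{2i\kappa l^2\sigma'}\,T_+$. This is compact, and its norm tends to zero as $|l|\to\infty$ by the Riemann--Lebesgue lemma. So $\mathcal K(\sigma)$ is compact. If $W$ solves \eqref{layerlin}, then $F=e^{i\sigma\mathcal H}W$ solves $\partial_\sigma F=-ige^{i\sigma\mathcal H}Q_a^2e^{i\sigma\mathcal H}\overline F$. Hence
\[
\|F(\sigma)-F(0)\|\le|g|\,\big\|\mathcal K(\sigma)\overline{F(0)}\big\|+C\int_0^\sigma\|F(\sigma')-F(0)\|\,d\sigma'.
\]
By Gronwall's lemma, $F(1)-F(0)\to0$ strongly when $F(0)\to0$ weakly. Thus $S(1)-e^{-i\mathcal H}$ is compact.

(b) The operators $\jz^{i/2}\partial_z^j\partial_\vartheta^l$ are real. Each of them therefore maps a solution of \eqref{layerlin} to a solution of the same equation with a source made of commutators. We have $|\partial_z^j(Q_a^2)|\le C\jz^{(j-1)/2}$. So the source is controlled by terms with smaller $i+j+l$, or with the same $i+j+l$ and smaller $i$. Induction and Duhamel's formula give (b). For $g=0$ the same argument gives the bound $C_{n,\nu}e^{\nu\sigma}$.

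(c) By (a), the spectrum of the complexification of $S(1)$ outside the unit disk consists of isolated eigenvalues of finite multiplicity. The spectral subspace of those of modulus $e^\omega$ is finite dimensional and invariant under the group. It contains an eigenvector of the generator, whose eigenvalue has real part $\omega$. Let $W_{\rm lin}$ be the real part, in the sense of the complexification, of the corresponding solution. We may assume that it involves a single value of $|l|$.

The values of $W_{\rm lin}$ span a real space of dimension at most two. A basis of this space solves a system $w''+zw=O(1)w$ in the variable $z$. Suppose that the space is contained in $\Sigma^n$. Local estimates for this system on intervals of length $\jz^{-1/2}$ give $\jz^{(n-j)/2}\partial_z^jW_{\rm lin}\in L^2$ for every $j$. Hence $Q_a^2W_{\rm lin}\in\Sigma^{n+1}$. Duhamel's formula from $\sigma=-\infty$, with the group for $g=0$, now gives $W_{\rm lin}\in\Sigma^{n+1}$. This proves (c) by induction.

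(d) Let $\mathcal N(W)$ be the sum of the terms in $\partial_\sigma W$ which are quadratic or cubic in $W$. For $n\ge2$ the space $\Sigma^n$ is an algebra, on which multiplication by $Q_a$ is bounded. By (b) with $\nu<\omega$, the equation
\[
W(\sigma)=\zeta W_{\rm lin}(\sigma)+\int_{-\infty}^\sigma S(\sigma-\sigma')\mathcal N(W(\sigma'))\,d\sigma'
\]
is solved by contraction in the norm $\sup_{\sigma\le0}e^{-\omega\sigma}\|W\|_{\Sigma^2}$, smoothly in $\zeta$. The same contraction works in $\Sigma^n$ on a half-line $\sigma\le\sigma_n$. Regularity persists on $[\sigma_n,0]$, because $\|\mathcal N(W)\|_{\Sigma^n}\le C(\|W\|_{\Sigma^{n-1}})\|W\|_{\Sigma^n}$ for $n\ge3$.
\end{proof}

\section{Nonlinear instability of the approximate solution}\label{sec:inst}

\subsection{A second approximate solution}\label{sec:second}
We prove Theorem~\ref{main}(ii). Let $\Psi$ be given by Proposition~\ref{prop:approx}. Since $x_0\in\supp a_I$, some ray on which $a_I\neq0$ reaches the caustic at a point $P_1=(0,s_1)$ close to $P_0$, at a time $t_1\in(\tau,T_N)$. By \eqref{trans} and \eqref{match}, $|A^\e(s_1)|=a+O(r_1)$, where $a>0$ does not depend on $\e$. From now on $g$ and $m$ denote their values at $s_1$; note that $g\ne0$. Fix $0<\eta\le\delta$. After multiplying $\Psi$ by a constant of modulus one, we have
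\begin{equation}\label{frozen}
h^{1/2}e^{-i\theta/\e}\Psi=Q_a(z)\chi+\e^\eta B\qquad\text{for }|s-s_1|\le C\e^\eta,\ |z|\le Z,
\end{equation}
where each derivative of $B$ by $\e^\eta\partial_s$, $\partial_z$, $\partial_y$ is $\lesssim$ a power of $\jz$.

At $P_1$ the form $E''$ has rank at least two, and $E''(\nabla\rho,\nabla\rho)\ne0$. So $E''$ does not vanish on the $E''$-orthogonal complement of $\nabla\rho$. Theorem~\ref{spectral} allows both signs of $\kappa$. We can therefore choose $\kappa=\kappa_\pm(\mu)$ and a smooth real function $\varphi$ near $P_1$, with $\cT_\theta\varphi=0$, such that
\[
E''(\nabla\rho,\nabla\varphi)=0,\qquad E''(\nabla\varphi,\nabla\varphi)=m\kappa\qquad\text{at }P_1 .
\]
Introduce the variables
\[
\sigma=\frac{|m|(t-t_1)}{2h},\qquad\vartheta=\frac{\varphi}{h^2},\qquad\tilde s=\frac{s'-s_1'}{\e^\eta},
\]
and let $\sigma_0=-(N+1)|\log\e|/\omega$. We treat $\vartheta\in\T$ as an independent variable, like $y$. Let $\cW^\alpha$ be the class of functions $W(\sigma,z,\vartheta,\tilde s,y)$ on $\sigma_0\le\sigma\le0$, supported in $|\tilde s|\le1$ and $|z|\le Z$, all of whose derivatives are $\lesssim\e^\alpha e^{\omega\sigma}\jz^{-n}$ for every $n$. Functions which satisfy these bounds for all $z$ will be cut off at $|z|\sim Z$; the resulting errors belong to every $\cW^\alpha$.

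On these classes $\e\partial_t=O(h)$, and
\[
\e D=-ih(\nabla\rho\,\partial_z+\nabla\varphi\,\partial_\vartheta)+O(\e^{1-\eta}),\qquad
\e\cT_\theta=\tfrac{|m|}2h^2\partial_\sigma+O(\e^{1-\eta}).
\]
Freezing a smooth coefficient at $P_1$ makes a relative error $O(\e^\eta)$. Hence Lemma~\ref{lem:env} gives, for scalar $W\in\cW^\alpha$,
\begin{equation}\label{inW}
h^{-2}e^{-i\theta/\e}\cP\cE_\theta W\in\tfrac m2\big((i\partial_\sigma+\partial_z^2+z+\kappa\partial_\vartheta^2)W\big)\chi+\cW^{\alpha+\eta}.
\end{equation}
Consider the normalized residual
\[
\mathcal G(\Phi)=h^{-3/2}e^{-i\theta/\e}\big(\cF(\Psi+h^{-1/2}\Phi)-\cF(\Psi)\big).
\]
As in Lemma~\ref{lem:nonres}, a part $f\in\cW^\alpha$ of $\mathcal G$ which is orthogonal to $\chi$ is removed, modulo $\cW^{\alpha+\eta}$, by adding $h^2e^{i\theta/\e}(H-E)^{-1}f$ to $\Phi$.

Let $\zeta(\tilde s)$ be a small nonzero test function supported in the unit ball. We start from $\cE_\theta W_{\zeta(\tilde s)}$, with $W_\zeta$ from Proposition~\ref{prop:group}(d). By \eqref{frozen}, \eqref{inW} and \eqref{layer}, one correction of the kind just described gives $\mathcal G(\Phi)\in\cW^\eta$.

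Suppose now that $\mathcal G(\Phi)\in\cW^\alpha$ with $\alpha\ge\eta$. Let $W$ solve the linearization of \eqref{layer} at $Q_a+W_{\zeta(\tilde s)}$, with source $-\frac2m\langle\chi,\mathcal G(\Phi)\rangle$ and with $W=0$ at $\sigma_0$. This linearization differs from \eqref{layerlin} by an operator which is $O(e^{\omega\sigma})$ on $\Sigma^n$, hence integrable over $\sigma\le0$. So its propagator also obeys Proposition~\ref{prop:group}(b), and
\[
\|W(\sigma)\|_{\Sigma^n}\lesssim C_\nu\,\e^\alpha\int_{\sigma_0}^\sigma e^{(\omega+\nu)(\sigma-\sigma')}e^{\omega\sigma'}d\sigma'\le C_\nu'\,\e^\alpha e^{\omega\sigma}e^{\nu|\sigma_0|}.
\]
Since $\nu$ is arbitrary and $\sigma_0=O(|\log\e|)$, the last factor is harmless. Derivatives in $\tilde s$ are estimated in the same way, and derivatives in $\sigma$ are read from the equation. Thus $W\in\cW^\alpha$. We add $\cE_\theta W$ to $\Phi$ and correct the orthogonal part. The terms which are nonlinear in $W$, or which couple $W$ to $\e^\eta B$ or to earlier corrections, lie in $\cW^{\alpha+\eta}$. So does the new residual. After finitely many steps, $\mathcal G(\Phi)\in\cW^N$.

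Finally we multiply $\Phi$ by a cutoff in $\sigma$ which vanishes near $\sigma_0$ and equals one beyond $\sigma_0+1$. The resulting error is $O(\e^N)$, because $e^{\omega\sigma_0}=\e^{N+1}$. Let $\tilde v^\e$ be the value of $\Psi+h^{-1/2}\Phi$ at $y=x/\e$, $\vartheta=\varphi/h^2$. At time $t_1$,
\[
|\tilde v^\e-v^\e|=h^{-1/2}\Big(\big|W_{\zeta(\tilde s)}(0,\rho/h^2,\varphi/h^2)\,\chi(x/\e,\nabla\theta)\big|+o(1)\Big).
\]
The vectors $\nabla\rho$ and $\nabla\varphi$ are independent, and $\e\ll h^2\ll\e^\eta$. So the right-hand side exceeds $ch^{-1/2}$ on a set of measure at least $ch^2\e^{(d-1)\eta}$. As $\eta$ is arbitrarily small, both lower bounds follow. \qed

\subsection{The linearized flow}
The function $v^\e$ is supported in a fixed compact set and satisfies $|(\e\partial_{t,x})^\gamma v^\e|\le C_\gamma\e^{-1/5}$. Let $H^\e=-\frac{\e^2}2\Delta+V_\Gamma(x/\e)+U$, and consider
\begin{equation}\label{lin}
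i\partial_tw=\e^{-1}H^\e w+2\lambda|v^\e|^2w+\lambda(v^\e)^2\bar w+f .
\end{equation}
Let $S^\e(t,t')$ be its propagator for $f=0$. Put $\mathcal O=(1+|x|^2-\e^2\Delta)^{1/2}$ and $\|w\|_\ell=\|\mathcal O^\ell w\|_{L^2}$ for $\ell\in\mathbb Z$. For $\ell\ge0$ this norm is equivalent to that of $X^\ell_\e$, uniformly in $\e$. The next lemma says that polynomial growth can only come from polynomially bounded frequencies.

\begin{lemma}\label{lem:freq}
Let $M'\geq1$ be fixed and $t^\e\le t_1$. Suppose that $\|S^\e(t,0)\|_{L^2\to L^2}\le\e^{-M'}$ on $[0,t^\e]$. Then, for $t,t'\in[0,t^\e]$:
\begin{itemize}
\item[(a)] $\|S^\e(t,t')w\|_\ell\le C_\ell\,\e^{-2M'-|\ell|}\|w\|_\ell$ for all $\ell\in\mathbb Z$;
\item[(b)] $\|S^\e(t,0)w\|_0\le C\|w\|_0$ if $w$ lies in the spectral subspace $\{\mathcal O>\e^{-3}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ solve \eqref{lin}. Set $u=\overline{v^\e}w$ and $\mathcal R=(1-\e^2\Delta)^{-1}$. Then
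\[
\frac d{dt}\|w\|_0^2=-2\lambda\im\int u^2+2\im\int\bar wf .
\]
Moreover $i\e\partial_tu=\frac12\mathcal R^{-1}u+F$, with $\|\mathcal R^{1/2}F\|_0\le C\e^{-1/5}(\|w\|_0+\e\|f\|_0)$. Therefore
\[
\e\frac d{dt}\re\int u\,\mathcal Ru=\im\int u^2+2\im\int F\,\mathcal Ru .
\]
We also have $\|\mathcal R^{1/2}u\|_0\le C\e^{-1/5}\|w\|_{-1}$. The quantity $\|w\|_0^2+2\e\lambda\re\int u\,\mathcal Ru$ is thus equivalent to $\|w\|_0^2$, and its derivative is bounded by
\[
C\|w\|_0\big(\|w\|_0+\|f\|_0+\e^{-1}\|w\|_{-1}\big).
\]
Now let $w$ solve \eqref{lin} with $f=0$. For $|\alpha|+|\beta|\le\ell$, the function $x^\alpha(\e\partial)^\beta w$ solves \eqref{lin} with $\|f\|_0\le C\|w\|_\ell+C\e^{-1}\|w\|_{\ell-1}$. Gronwall's lemma gives, for $\ell\ge0$ and $j=1$,
\begin{equation}\label{tri}
\sup_t\|w(t)\|_\ell\le C_{\ell,j}\Big(\|w(t')\|_\ell+\e^{-j}\sup_t\|w(t)\|_{\ell-j}\Big).
\end{equation}
By interpolation and Young's inequality, \eqref{tri} holds for every $j\ge1$.

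The propagator preserves the form $\im\int\overline{w_1}w_2$. Hence the norm of $S^\e(t,t')$ for $\|\cdot\|_{-\ell}$ equals the norm of $S^\e(t',t)$ for $\|\cdot\|_\ell$. This gives (a) for $\ell=0$. The case $\ell>0$ follows from \eqref{tri} with $j=\ell$, and the case $\ell<0$ from the same duality.

For $w$ as in (b) we have $\|w\|_{-j}\le\e^{3j}\|w\|_0$. By (a), and \eqref{tri} with $\ell=0$, we get $\|S^\e(t,0)w\|_0\le C(1+\e^{j-2M'})\|w\|_0$. Take $j\geq2M'$.
\end{proof}

\subsection{Exact solutions}
We prove Theorem~\ref{main}(iii). We may assume $\ell>d/2$, so that $\|w_1w_2\|_\ell\le C\e^{-d/2}\|w_1\|_\ell\|w_2\|_\ell$. Solutions of \eqref{nls} then exist as long as this norm stays finite. Set
\[
M'=M+3\ell+1,\qquad M''=2M'+\ell+d+1,\qquad N_0=3M''+1.
\]
Let $N\ge N_0$, and take $v^\e$, $\tilde v^\e$ with accuracy $O(\e^{2N})$.

Suppose that the hypothesis of Lemma~\ref{lem:freq} holds on $[0,t^\e]$. Let $v^\e+w$ solve the equation exactly or up to $O(\e^{2N})$, with $\|w(0)\|_\ell=O(\e^N)$. As long as $\|w\|_\ell\le1$, Duhamel's formula and Lemma~\ref{lem:freq}(a) give
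\[
\|w(t)-S^\e(t,0)w(0)\|_\ell\le C\e^{-M''}\Big(\e^{2N}+\sup_{t'\le t}\|w(t')\|_\ell^2\Big).
\]
By a continuity argument, $w$ exists on $[0,t^\e]$ and is $O(\e^{N-M''})$ there. Hence
\begin{equation}\label{duh}
\|w(t)-S^\e(t,0)w(0)\|_\ell\le C\e^{2N-3M''}\le C\e^{N+1},\qquad0\le t\le t^\e .
\end{equation}

If the hypothesis held up to $t_1$, then \eqref{duh} with $w=\tilde v^\e-v^\e$ would contradict (ii) for small $\e$. The $L^2$ operator norm of $S^\e(t,0)$ is continuous in $t$. So there is a first time $t^\e<t_1$ at which it equals $\e^{-M'}$. By Lemma~\ref{lem:freq}(b), there is $w_0$ in the spectral subspace $\{\mathcal O\le\e^{-3}\}$ with
\[
\|w_0\|_0\le1,\qquad\|S^\e(t^\e,0)w_0\|_0\ge\tfrac12\e^{-M'}.
\]
It is a finite sum of Hermite functions, and $\|w_0\|_\ell\le\e^{-3\ell}$. Let $\tilde\psi_I^\e=\psi_I^\e+c\,\e^{N+3\ell}w_0$, with $c>0$ so small that the perturbation is at most $\e^N$ in $X^\ell_\e$. Applying \eqref{duh} to $\psi^\e-v^\e$ and to $\tilde\psi^\e-v^\e$, we obtain for small $\e$
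\[
\|\tilde\psi^\e(t^\e)-\psi^\e(t^\e)\|_{L^2}\ge\tfrac c2\e^{N-M-1}-C\e^{N+1}\ge\e^{N-M}.
\]
This completes the proof of Theorem~\ref{main}. \qed

\section{Consequences and open questions}\label{sec:disc}

\subsection{Plane waves in a constant force field}
Take $d=2$, $V_\Gamma=0$, $U=-x_1/2$, and a constant $\lambda\neq0$. For a nonnegative $a\in C_c^\infty((0,\infty))$, let
\[
\psi_I^\e=x_1^{-1/4}a(2\sqrt{x_1})\exp\Big(-\frac{2i}{3\e}x_1^{3/2}\Big),
\]
possibly with correctors which depend only on $x_1$ and are bounded in every $X^\ell_\e(\R)$. The caustic is the line $x_1=0$, with $\theta=0$, $\rho=x_1$ and $g=2\lambda$. The amplitude which reaches it at time $t$ is $a(t)$. The leading term constructed in Section~\ref{sec:constr} thus predicts that
\begin{equation}\label{pred}
\big\|\e^{1/6}\psi^\e(t)-e^{i\alpha^\e(t)}Q_{a(t)}(x_1/\e^{2/3})\big\|_{L^\infty}
\end{equation}
tends to zero, for a suitable real phase $\alpha^\e$. This cannot hold on even an exponentially small neighborhood of the datum.

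\begin{theorem}\label{planar}
Given $\lambda\ne0$, $a_*>0$ and $\ell\in\N$, there is $c>0$ with the following property. Suppose that $a\le a_*$, that $a=0$ on $[0,1]$, and that $a=a_*$ on $[1+c,2]$. Then, for small $\e$ and any real function $\alpha^\e$, there is a smooth datum $\tilde\psi_I^\e$, periodic in $x_2$, with
\[
\|\tilde\psi_I^\e-\psi_I^\e\|_{W^{\ell,\infty}}\le\exp(-c\,\e^{-1/3}),
\]
for whose exact solution the quantity \eqref{pred} exceeds $c$ at some time $t\le2$ of its lifespan.
\end{theorem}

\begin{proof}
Take $\kappa>0$ from Theorem~\ref{spectral} for $Q_{a_*}$, and let $S$, $\omega$, $W_{\rm lin}$ be as in Proposition~\ref{prop:group}. The substitution
\[
\psi=h^{-1/2}\mathcal U,\qquad\sigma=t/(2h),\qquad z=x_1/h^2,\qquad\vartheta=\sqrt\kappa\,x_2/h^2
\]
turns \eqref{nls} exactly into \eqref{layer}, which we consider on $\R\times\T$. By the tame energy estimate, a solution in $H^n$, $n\ge2$, persists as long as it is bounded. Its norm grows at most by a polynomial in $\sigma$ times $\exp(C_n\int\|\mathcal U\|_{L^\infty}^2d\sigma)$.

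If the solution $\mathcal U$ with datum $\psi_I^\e$ satisfies the conclusion, we take $\tilde\psi_I^\e=\psi_I^\e$. Otherwise it exists up to $\sigma_2=1/h$, and with $\sigma_1=(1+c)/(2h)$ we have $\int_0^{\sigma_1}\|\mathcal U\|_{L^\infty}^2d\sigma\le Cc/h$. Let $\tilde{\mathcal U}=\mathcal U+W$ be the solution with
\[
W(\sigma_1)=e^{i\alpha^\e}e^{-\omega/(16h)}W_{\rm lin}(0).
\]

We first solve backward. As long as $\|W\|_{L^\infty}\le c$, we have $\|W\|_{L^2}\le e^{(Cc-\omega/16)/h}$, and both solutions are $O(e^{C_\ell c/h})$ in $H^{2\ell+4}$. By interpolation, $\|W\|_{H^{\ell+2}}\le e^{(C_\ell c-\omega/32)/h}$, with a larger $C_\ell$. For small $c$ the bound therefore propagates to $\sigma=0$, and the datum of $\tilde{\mathcal U}$ is as close to $\psi_I^\e$ as claimed.

Suppose that \eqref{pred} stays at most $c$ for $\tilde{\mathcal U}$ as well. On $[\sigma_1,\sigma_2]$ both solutions are then within $c$ of the steady state $e^{i\alpha^\e}Q_{a_*}$. Pairing \eqref{layer} with a test function not orthogonal to $Q_{a_*}$ shows that $e^{i\alpha^\e}$ varies by $O(c)$ on intervals of unit length in $\sigma$. So the values $W_n$ of $e^{-i\alpha^\e}W$ at $\sigma_1+n$ satisfy
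\[
\|W_{n+1}-S(1)W_n\|_{L^2}\le Cc\|W_n\|_{L^2}.
\]
By Proposition~\ref{prop:group}(a), the eigenvalues of modulus $e^\omega$ are separated in modulus from the rest of the spectrum. Write $W=W'+W''$ for the corresponding splitting. In an equivalent norm, and for some $0<\nu<\omega/4$,
\[
\|S(1)W'\|\ge e^{\omega-\nu}\|W'\|,\qquad\|S(1)W''\|\le e^{\omega-2\nu}\|W''\|.
\]
We have $W_0''=0$. For small $c$, induction gives $\|W_n''\|\le\|W_n'\|$ and $\|W_n'\|\ge e^{\omega n/2}\|W_0'\|$. We can take $n\ge1/(3h)$, and then $\|W_n\|_{L^2}$ is exponentially large in $1/h$. This contradicts the conservation of mass.
\end{proof}

\subsection{Other caustics}
When $a_I$ does not vanish near the first focusing ray, the first singularity is generically a cusp, and folds emanate from it. Theorem~\ref{main} does not cover this case, because we have not constructed an approximate solution through a cusp. The argument of Section~\ref{sec:second} is local, however. Conclusion (ii) holds for any approximate solution which has the form \eqref{frozen} near one point of one fold satisfying conditions (a) and (b) of Assumption~\ref{ass:fold}, with $\lambda\neq0$ there.

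\subsection{Wigner measures}
We follow the instability only until it has changed the layer at leading order. At that moment it affects a small fraction of the mass. Our results therefore do not decide whether the Wigner measure after $\tau$ is that of the linear problem. Nor do they exclude that particular data, for example data with an exact symmetry, follow $v^\e$. Every ray which reaches the fold passes through the unstable layer. We thus expect that for typical smooth data the outgoing wave differs from $v^\e$ by $O(1)$ in $L^2$, but we have no proof of this.

\appendix

\section{Proof of Lemma~\ref{lem:env}}\label{app:A}

Let $\mathsf v=\nabla\phi-i\nabla_y-\nabla E$, which is the $k$-gradient of $H-E$. Then
\[
e^{-i\phi/\e}\cP e^{i\phi/\e}=-p_\phi+i\e\cT_\phi+\tfrac{i\e}2\Delta\phi-\Big(H-E+\mathsf v\cdot\e D+\tfrac12|\e D|^2\Big).
\]
For $k'\in\R^d$ we have $H(k+k')-E(k)-\nabla E(k)\cdot k'=H-E+\mathsf v\cdot k'+\frac12|k'|^2$. Taylor expansion of the eigenvalue equation at $k+k'$ therefore gives the polynomial identity
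\begin{equation}\label{taylor}
\Big(H-E+\mathsf v\cdot k'+\tfrac12|k'|^2\Big)\sum_{|\gamma|\le2}\frac{k'^\gamma}{\gamma!}\partial_k^\gamma\chi=\tfrac12E''(k',k')\chi+(\text{degree 3 and 4 in }k').
\end{equation}
Apply the first formula to $e^{-i\phi/\e}\cE_\phi b$. Consider first the terms in which no derivative falls on a coefficient $\partial_k^\gamma\chi(y,\nabla\phi)$, leaving aside $\Delta\phi$. By \eqref{taylor} they give the bracket in the statement, and the remainders which do not contain $\partial^2\phi$ or $\partial^3\phi$. All other terms carry a factor $\e\partial^2\phi$, $\e^2\partial^3\phi$ or $\e^2(\partial^2\phi)^2$. Those with the first factor and no derivative of $b$ add up to $i\e bG_\phi$.

If $p_\phi=0$, then $\cT_\phi\nabla\phi=-\nabla U$, so $\langle\chi,\cT_\phi\chi\rangle=-\langle\chi,\nabla_k\chi\rangle\cdot\nabla U$. The quadratic part of \eqref{taylor} gives
\[
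\langle\chi,(\mathsf v\cdot k')(k'\cdot\nabla_k\chi)\rangle+\tfrac12|k'|^2=\tfrac12E''(k',k').
\]
Contracting with the symmetric matrix $\nabla^2\phi$ yields $\langle\chi,\mathsf v\cdot\nabla_x\chi\rangle+\frac12\Delta\phi=\frac12\diverg\nabla E(\nabla\phi)$. The sum of these two contributions is $\langle\chi,G_\phi\rangle$, in agreement with \cite[Appendix~A]{CMS}. \qed

\section{Proof of Lemma~\ref{lem:P}}\label{app:B}

We use the Ablowitz--Segur connection formula \cite{SA}; for proofs covering both signs of the nonlinearity see \cite{DZ,FIKN}. In our normalization it reads as follows. For $\varkappa<2$, the real solution of $q''+zq=\varkappa q^3$ with $q\sim\Ai(-z)$ as $z\to-\infty$ exists on $\R$, and as $z\to+\infty$,
\begin{equation}\label{AS}
z^{1/4}q=2b\cos\big(\xi-\varkappa b^2\log\xi+\mathrm{const}\big)+o(1),\qquad b^2=-\frac{\log(1-\varkappa/2)}{2\pi\varkappa}.
\end{equation}
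By Volterra iteration from $-\infty$, $q$ is smooth in $\varkappa$. The functions $Q=c\,q(z;g|c|^2)$, with $c\in\C$ and $g|c|^2<2$, solve \eqref{PII}.

For $z\geq1$ define $\mathbf c=(c_+,c_-)$ by
\[
z^{1/4}Q=c_+e^{i\xi}+c_-e^{-i\xi},\qquad\partial_\xi(z^{1/4}Q)=ic_+e^{i\xi}-ic_-e^{-i\xi}.
\]
It is bounded, by \eqref{AS} and the equation. By \eqref{liouville}, $\partial_\xi\mathbf c=\xi^{-1}F_1+\xi^{-2}F_2$, where $F_1,F_2$ are polynomials in $\mathbf c$, $\bar{\mathbf c}$, $e^{\pm2i\xi}$. The mean of $F_1$ gives \eqref{avg}. Its oscillating part is removed by a substitution $\mathbf c\mapsto\mathbf c+O(\xi^{-1})$, at the price of an error $O(\xi^{-2})$.

The flow of \eqref{avg} from $1$ to $\xi$ preserves $|c_\pm|$. Its derivatives, and those of its inverse, are bounded by powers of $\log\xi$. After conjugation by this flow, the new unknown $\hat{\mathbf c}$ solves an equation whose right-hand side is $O(\xi^{-7/4})$ on bounded sets, together with all its derivatives in $\hat{\mathbf c}$ and $g$. Hence $\hat{\mathbf c}$ has a limit, which is smooth in the parameters and is reached at the rate $\xi^{-3/4}$ with all parameter derivatives. Derivatives in $\xi$ are estimated from the equation.

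Applying this to $q$, we see that the limit is $(c\overline{F(\varkappa)},cF(\varkappa))$, where $\varkappa=g|c|^2$, $F$ is smooth, and $|F|=b>0$. Set $A=cF(\varkappa)$. Then $g|A|^2=-\frac1{2\pi}\log(1-\varkappa/2)$, and this is a diffeomorphism from $\{\varkappa<2\}$ onto $\R$. So $c$ is a smooth function of $g$ and $A\in\C$. This proves (a), with $e^{i\Omega}=\overline F/F$.

For (b), solve the coercive Dirichlet problem for \eqref{Plin} on a half-line $z\le-z_0$. Weighted energy estimates show that the solution is rapidly decreasing. Continue it to $z\ge1$. In the variable $\hat{\mathbf c}$ the linearized equation has integrable coefficients, so its propagator is bounded, with all parameter derivatives. The source enters through $z^{-3/4}f=O(\xi^{-1})$, multiplied by powers of $\log\xi$. Its integral is bounded by a power of $\log Z$. For $z\ge Z$ the equation is homogeneous, and the solution converges at the rate $\xi^{-3/4}$. Returning to $w$ gives (b). \qed

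\end{document}
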